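\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DPr}{\operatorname{DPr}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\pel}{Pe{\l}\-czy\'{n}\-ski}

\numberwithin{equation}{section}

\begin{document}

\title[Quotients without the Daugavet property]
{Quotients by $\ell_1$-subspaces without the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46B04; secondary 46B03, 46B25}

\keywords{Daugavet property, quotient space, poor subspace,
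rank-one projection, Radon-Nikod\'ym property}

\begin{abstract}
Kadets, Shepelska and Werner answered a question of \pel\ by showing
that a quotient of $L_1[0,1]$ by a copy of $\ell_1$ can fail the
Daugavet property, and they obtained the same result for separable
non-atomic $L_1$-spaces and for $C(K)$ with $K$ perfect and metrisable.
We give a direct proof. The subspace and a rank-one operator violating
the Daugavet equation are written down explicitly, and no theory of
narrow operators or rich subspaces is needed. The argument applies to
every separable Banach space containing $\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space. One says that $X$ has the \emph{Daugavet
property}, in symbols $X\in\DPr$, when each operator $T\colon X\to X$
of rank one satisfies the \emph{Daugavet equation}
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|.
\end{equation}
The classical examples are $C(K)$ for a perfect compact space $K$ and
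$L_1(\mu)$ for a non-atomic measure $\mu$. A space with this property
contains a copy of $\ell_1$, and all slices of its unit ball have
diameter~$2$; see \cite{KSSW}, and \cite{book} for a general account.

If $X\in\DPr$ and $E\subset X$ is reflexive, then $X/E\in\DPr$. This
was shown for $X=L_1[0,1]$ in \cite{KSSW} and in general by Shvidkoy
\cite{Shv}. \pel\ asked whether, for $X=L_1[0,1]$, it is enough that
$E$ has the Radon-Nikod\'ym property (RNP). Kadets, Shepelska and
Werner \cite{KShW} found that it is not, and they formulated their
result by means of the following notion.

\begin{definition}\label{def-poor}
A subspace $Z$ of a space $X\in\DPr$ is \emph{poor} if no quotient of
$X$ by a subspace of $Z$ fails the Daugavet property.
\end{definition}

Their main theorem \cite[Theorem~6.10]{KShW} provides a non-poor copy
of $\ell_1$ in $C(K)$, for $K$ perfect, compact and metric, and in
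every separable $L_1(\mu)$ with $\mu$ non-atomic. The proof has three
parts. First, poverty of $Z$ is shown to be equivalent to a narrowness
condition on the quotient map $X^*\to X^*/Z^\perp$
\cite[Theorem~5.8]{KShW}. This rests on a version, relative to a
norming subspace, of the theorem from \cite{KSW} that wealthy
subspaces are rich. Second, the relevant narrow operators on $M(K)$
and $L_\infty$ are described. Third, an $\ell_1$-basis is perturbed by
small multiples of a sequence that is dense in the unit ball of a
suitable quotient.

The shortest earlier proof known to us is due to Hamad
\cite[Theorem~3.3]{Ham2}. He perturbs an almost isometric
$\ell_1$-basis by a fixed multiple of a sequence that is dense in the
unit sphere of $X$ itself. This removes the second part and extends
the theorem to all separable spaces with the Daugavet property. The
first part remains, since he proves that the resulting subspace
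violates the narrowness condition and then appeals to
\cite[Theorem~5.8]{KShW}. In both proofs, a copy of $\ell_1$ whose
quotient fails the Daugavet property is obtained only afterwards, from
that same theorem, as an unspecified subspace of codimension at
most~$2$ in the perturbed span.

In this note we remove the first part as well. We keep the
perturbation by a dense sequence, an idea that belongs to \cite{KShW}
and, in the form used here, to \cite{Ham2}. What we add is a
one-dimensional correction term. It places the perturbed vectors in
the kernel of a prescribed functional, which then defines a rank-one
projection $P$ on the quotient. The inequality $\|\Id-P\|<2$ can be
read off from the definition of the vectors.

The construction is carried out in Section~2 and uses only the
Hahn-Banach theorem and the triangle inequality. In Section~3 we apply
it to $C(K)$ and $L_1(\mu)$ and obtain the theorem of Kadets,
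Shepelska and Werner (Theorem~\ref{main} and Corollary~\ref{cor-pel}).
Section~4 contains two refinements, which are not needed for that
result, and Section~5 lists two questions.

Subspaces are closed. Scalars are real, although Section~2 holds
verbatim for complex spaces. We write $B_X$ for the closed unit ball
of $X$ and $[x]$ for the class of $x$ in a quotient $X/E$. The image
of $B_X$ contains the open unit ball of $X/E$, so the classes of a
dense subset of $B_X$ are dense in $B_{X/E}$. All scalar sequences
$(t_n)$ below are finitely supported.

\section{The basic construction}

\begin{theorem}\label{basic}
Let $X$ be a separable Banach space, let $1<a\le b<2$, and suppose
that $e_0,e_1,e_2,\ldots\in X$ satisfy
\begin{equation}\label{l1}
a\sum_{n\ge0}|t_n|\le\Bigl\|\sum_{n\ge0}t_ne_n\Bigr\|
\le b\sum_{n\ge0}|t_n|
\end{equation}
for all $(t_n)$. Then there are a subspace $E\subset X$ isomorphic to
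$\ell_1$ and a rank-one projection $P$ on $X/E$ with
$\|\Id-P\|\le b$. In particular, $X/E$ fails the Daugavet property.
\end{theorem}

\begin{proof}
By \eqref{l1} and the Hahn-Banach theorem there is $f\in X^*$ with
$f(e_0)=1$ and $f(e_n)=0$ for $n\ge1$. Take a dense sequence
$(x_n)_{n\ge1}$ in $B_X$ and put
\begin{equation}\label{def-E}
u_n=x_n-f(x_n)e_0-e_n,\qquad E=\overline{\lin}\,\{u_n\colon n\ge1\}.
\end{equation}
The sequence $(u_n)$ is bounded, and \eqref{l1} gives
\begin{align*}
\Bigl\|\sum_{n\ge1}t_nu_n\Bigr\|
&\ge\Bigl\|\Bigl(\sum_{n\ge1}t_nf(x_n)\Bigr)e_0
      +\sum_{n\ge1}t_ne_n\Bigr\|-\Bigl\|\sum_{n\ge1}t_nx_n\Bigr\|\\
&\ge(a-1)\sum_{n\ge1}|t_n|.
\end{align*}
Hence $E$ is isomorphic to $\ell_1$.

Since $f(u_n)=0$ for all $n$, the formula $P[x]=f(x)[e_0]$ defines a
bounded operator on $X/E$. As $f(e_0)=1$, it is a projection of rank
one, so $\|P\|\ge1$. By \eqref{def-E},
\begin{equation}\label{key}
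(\Id-P)[x_n]=[x_n-f(x_n)e_0]=[e_n].
\end{equation}
The classes $[x_n]$ are dense in $B_{X/E}$ and $\|e_n\|\le b$.
Therefore
\[
\|\Id-P\|\le b<2\le1+\|P\|,
\]
and \eqref{DE} fails for $T=-P$.
\end{proof}

\begin{remark}
Without the term $f(x_n)e_0$, the vectors $u_n$ are, up to
normalisation, those of \cite{Ham2}. The new term costs nothing in the
lower estimate, because $e_0$ is itself a member of the
$\ell_1$-sequence.
\end{remark}

\section{Applications to $C(K)$ and $L_1$}

It remains to recall why the classical spaces contain $\ell_1$
isometrically. As usual, $K$ is non-empty and $L_1(\mu)\ne\{0\}$.

\begin{theorem}\label{main}
Let $X=C(K)$ with $K$ a perfect compact metric space, or let
$X=L_1(\mu)$ be separable with $\mu$ non-atomic. Then $X$ has a
subspace $E$ isomorphic to $\ell_1$ such that $X/E$ fails the Daugavet
property. In particular, $E$ is not poor.
\end{theorem}

\begin{proof}
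In both cases $X$ is separable. It suffices to find
$(v_n)_{n\ge0}\subset X$ with $\|\sum t_nv_n\|=\sum|t_n|$ for all
$(t_n)$, for then Theorem~\ref{basic} applies with $e_n=\frac32v_n$
and $a=b=\frac32$.

In $L_1(\mu)$, choose disjoint sets $A_0,A_1,\dots$ of finite positive
measure and let $v_n=\chi_{A_n}/\mu(A_n)$.

A perfect compact metric space $K$ contains a homeomorphic copy of the
Cantor set $\{-1,1\}^{\{0,1,2,\dots\}}$ \cite[Theorem~6.2]{Kech}. By
Tietze's theorem, the $n$-th coordinate function on this copy extends
to a continuous function $v_n\colon K\to[-1,1]$. At a point whose
coordinates are the signs of the $t_n$, the function $\sum t_nv_n$
takes the value $\sum|t_n|$.
\end{proof}

Since $\ell_1$ has the RNP, we arrive at the answer to \pel's question
given in \cite[Corollary~6.11]{KShW}.

\begin{corollary}\label{cor-pel}
The Daugavet property fails for $L_1[0,1]/E$ for some subspace $E$
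which is isomorphic to $\ell_1$, and so has the RNP.
\end{corollary}

Explicitly, let $A_n=(2^{-n-1},2^{-n}]$ for $n\ge0$, and let
$(x_n)_{n\ge1}$ be dense in the unit ball of $L_1[0,1]$. Then one can
take for $E$ the closed linear span of the functions
\[
x_n-2\Bigl(\int_{A_0}x_n\Bigr)\chi_{A_0}-3\cdot2^n\chi_{A_n},
\qquad n\ge1.
\]
The projection $P[x]=2\bigl(\int_{A_0}x\bigr)[\chi_{A_0}]$ satisfies
$\|P\|=1$ and $\|\Id-P\|\le\frac32$.

\section{Two refinements}

The Daugavet property of $X$ played no role in Section~2. To exploit
this we use James's distortion theorem \cite{James}: if $X$ contains
an isomorphic copy of $\ell_1$ and $0<\theta<1$, then there are
$v_n\in B_X$ with $\|\sum t_nv_n\|\ge\theta\sum|t_n|$ for all $(t_n)$.

\begin{corollary}\label{cor-gen}
Let $X$ be a separable Banach space containing a copy of $\ell_1$, and
let $0<\eps<1$. Then there are a subspace $E\subset X$ isomorphic to
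$\ell_1$ and a rank-one projection $P$ on $X/E$ with
$\|\Id-P\|\le1+\eps$.
\end{corollary}

\begin{proof}
Use James's theorem with $(1+\eps)^{-1}<\theta<1$, and apply
Theorem~\ref{basic} with $e_n=(1+\eps)v_n$, $a=(1+\eps)\theta$ and
$b=1+\eps$.
\end{proof}

Spaces with the Daugavet property contain $\ell_1$
\cite[Theorem~2.9]{KSSW}, so this includes Hamad's theorem
\cite[Theorem~3.3]{Ham2}. Separability cannot be dropped, because all
separable subspaces of $L_\infty[0,1]$ are poor
\cite[Theorem~3.6]{Ham2}.

In $L_1$ the vectors $x_n$ and $e_n$ can be given disjoint supports,
as in \cite{KShW}. The $e_n$ may then be as short as we like, and the
quotient even has small slices. Similar copies of $\ell_1$, namely
graphs of quotient maps from $\ell_1$ onto $L_1$, were used by Johnson
and Lindenstrauss \cite{JL} for a different purpose.

\begin{prop}\label{prop-slice}
For every $0<\eps<1$ there is a subspace $E\subset L_1[0,1]$
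isomorphic to $\ell_1$ such that the unit ball of $L_1[0,1]/E$ has a
slice of diameter at most $6\eps$. Moreover, $\|\Id-P\|\le1$ for some
rank-one projection $P$ on this quotient.
\end{prop}

\begin{proof}
Let $A=[0,\frac12]$, $D=(\frac12,1]$, $e_0=2\chi_A$ and
$f(x)=\int_Ax$. Choose disjointly supported functions
$e_1,e_2,\ldots\in L_1(D)$ of norm $\eps$ and a dense sequence
$(x_n)_{n\ge1}$ in the unit ball of $L_1(A)$. Define $u_n$ and $E$ by
\eqref{def-E}. The $u_n$ are bounded, and restriction to $D$ shows
that $\|\sum t_nu_n\|\ge\eps\sum|t_n|$. So $E$ is isomorphic to
$\ell_1$.

Again $f$ vanishes on $E$, the operator $P[x]=f(x)[e_0]$ is a rank-one
projection, and \eqref{key} holds. Hence
$\|(\Id-P)[x]\|\le\eps\|x\|$ for $x\in L_1(A)$, while $P[x]=0$ for
$x\in L_1(D)$. Thus for all $x\in L_1[0,1]$,
\[
\|(\Id-P)[x]\|\le\eps\|x\chi_A\|+\|x\chi_D\|,
\]
and in particular $\|\Id-P\|\le1$.

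If $\|x\|\le1$ and $f(x)>1-\eps$, then $\|x\chi_D\|<\eps$, and so
\[
\|[x]-[e_0]\|\le\|(\Id-P)[x]\|+|1-f(x)|\le3\eps.
\]
Now $f$ induces a functional of norm one on the quotient, and the
classes of these $x$ are dense in the slice of the unit ball where
that functional exceeds $1-\eps$. This slice therefore has diameter at
most $6\eps$.
\end{proof}

\section{Two questions}

The four questions at the end of \cite{KShW} have been answered by
Hamad \cite{Ham1,Ham2}. The results above suggest two more.

\medskip
1. Does Corollary~\ref{cor-gen} hold with $\eps=0$ for $X=C[0,1]$? For
$X=L_1[0,1]$ it does, by Proposition~\ref{prop-slice}.

\medskip
2. Which separable spaces $X\in\DPr$ have a subspace $E$ isomorphic to
$\ell_1$ such that $B_{X/E}$ has a slice of diameter less than~$2$?

\end{document}
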